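\documentclass{amsart}
\usepackage{mathtools,amssymb,bm,enumitem}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bc}{{\bm c}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Erd\H{o}s's criterion in Pisot and Salem bases]
{The sharp form of Erd\H{o}s's irrationality criterion\\ in Pisot and Salem bases}
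\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko, Suzuki and Tachiya extended Erd\H{o}s's irrationality criterion for sparse series to Pisot and Salem bases $q$, at the cost of a logarithmic factor in the required sparsity. We remove this loss: their bound on the sum of the coefficients is needed only for the mean, and this is best possible. For coefficients of arbitrary sign we obtain a necessary and sufficient condition. It follows that, in a Salem base, the non-zero digits of any infinite expansion of an element of $\Q(q)$ have positive lower density. We also allow polynomial weights. For instance, for every Pisot or Salem number $q$ and every integer $k\ge0$, the numbers
\[
1,\qquad \sum_{n=1}^{\infty}\frac{d(n)^k\varphi(n)^j}{q^{\varphi(n)}}\quad(j=0,1,2,\dots)
\]
are linearly independent over $\Q(q)$, and the same holds with $\sigma$ in place of $\varphi$.
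\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

In 1957, Erd\H{o}s~\cite{Erdos} gave a criterion for the irrationality of $\sum a(n)t^{-n}$, where $t\ge2$ is an integer and the $a(n)$ are non-negative integers which may exceed $t$. In essence, it suffices that the $a(n)$ be bounded on average and supported on an infinite set of density zero. He applied this to $\sum t^{-\sigma(n)}$ and $\sum t^{-\varphi(n)}$, where $\sigma$ is the sum-of-divisors function and $\varphi$ is Euler's function. Kaneko, Suzuki and Tachiya~\cite{KST} recently refined the criterion and extended it to the following bases.

\begin{definition}
Let $q>1$ be a real algebraic integer whose other conjugates all lie in the closed unit disc. It is a \emph{Salem number} if one of them lies on the unit circle, and a \emph{Pisot number} otherwise.
\end{definition}

In the whole paper, $q$ is a Pisot or Salem number of degree $d\ge1$, and $\cO$ is the ring of integers of $K\coloneqq\Q(q)\subset\mathbb{R}$. For $\alpha\in K$, we write $\|\alpha\|$ for the largest modulus of a conjugate of $\alpha$. To a sequence $\bc=(c(n))_{n=1}^{\infty}$ in $\cO$ we attach its support $\cN_\bc$, the set $\cN_\bc(x)\coloneqq\cN_\bc\cap[1,x)$, the sums
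\[
S_\bc(x)\coloneqq\sum_{n<x}\|c(n)\|,\qquad
W_\bc(x)\coloneqq\sum_{n<x}\log(1+\|c(n)\|),\qquad
R_\bc(x,z)\coloneqq\sum_{n<x}\sum_{j\ge z}\frac{|c(n+j)|}{q^j},
\]
and the series and its tails
\[
\xi(\bc)\coloneqq\sum_{n=1}^{\infty}\frac{c(n)}{q^n},\qquad
\xi_N(\bc)\coloneqq\sum_{j=0}^{\infty}\frac{c(N+j)}{q^j}.
\]

\begin{pretheorem}[{\cite[Theorem~1]{KST}}]\label{thm:A}
Let $\ba,\bb$ be sequences in $\cO$. Assume that, for some $\eta\in(0,1]$ and real numbers $x_n,y_n,z_n\ge1$, both $\bc=\ba$ and $\bc=\bb$ satisfy, as $n\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x_n\to\infty$,
\item $S_\bc(x_n)=O(y_n)$,
\item $\#\cN_\bc(x_n)=o(x_n/z_n)$,
\item $R_\bc(\eta x_n,z_n)=o(x_n/y_n^{d-1})$.
\end{enumerate}
Assume also that
\begin{enumerate}[label=\textup{(\roman*)},start=5]
\item $\ba$ is non-negative with infinite support; and, if $\cN_\bb$ is infinite, there are $\Delta,L>1$ such that $\cN_\ba$ meets $[m+\mu,m+\Delta\mu)$ whenever $m<m_+$ are consecutive elements of $\cN_\bb$, $\mu\ge L$ and $m+\Delta\mu<m_+$.
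\end{enumerate}
Then $\xi(\ba+\bb)\notin K$.
\end{pretheorem}

When $d\ge2$, this asks for much more sparsity than Erd\H{o}s's criterion. Suppose, say, that $a(n)\in\{0,1\}$ and $\#\cN_\ba(x)=x^{1-o(1)}$. Then (ii) forces $y_n\ge x_n^{1-o(1)}$, so (iv) forces $z_n\gg\log x_n$, and (iii) requires $\#\cN_\ba(x_n)=o(x_n/\log x_n)$ rather than $o(x_n)$. The same logarithm appears in Kaneko's bounds for the number of non-zero digits~\cite{Kaneko2015,Kaneko2016}, and the applications to $\sigma$ and $\varphi$ in \cite{KST} concern integer bases only.

Our purpose is to remove this loss. The main theorem shows that $y_n$ need only bound the mean of the coefficients, and that even a power mean of arbitrarily small order will do.

\begin{theorem}\label{thm:main}
Let $\ba,\bb$ be sequences in $\cO$ such that $\xi(\ba)$ and $\xi(\bb)$ converge. Let $\delta\in(0,1]$ and let $x_n,y_n\ge1$ be real numbers with $x_n\to\infty$. Assume that both $\bc=\ba$ and $\bc=\bb$ satisfy, as $n\to\infty$,
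\begin{enumerate}[label=\textup{(\roman*$'$)},start=2]
\item $\sum_{m<x_n}\|c(m)\|^{\delta}=O(x_ny_n^{\delta})$,
\item $\#\cN_\bc(x_n)=o(x_n)$,
\item $|\xi_N(\bc)|\le y_n^{1-d}$ for all but $o(x_n)$ integers $N\in[1,x_n)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi(\ba+\bb)\in K$ if and only if $\xi_N(\ba+\bb)=0$ for all but $o(x_n)$ integers $N\in[1,x_n)$.
\item Under condition \textup{(v)}, we have $\xi(\ba+\bb)\notin K$.
\end{enumerate}
If $q$ is a Pisot number, \textup{(ii$'$)} may be replaced by $\sum_{m<x_n}\log\max(1,\|c(m)\|/y_n)=o(x_n)$.
\end{theorem}

Conditions (iii) and (iv) imply (iii$'$) and (iv$'$) with $\eta x_n$ in place of $x_n$. Indeed, by (iii), only $o(x_n)$ integers $N<\eta x_n$ have $c(N+j)\ne0$ for some $j\in[0,z_n)$. Among the others, at most $y_n^{d-1}R_\bc(\eta x_n,z_n)$ have $|\xi_N(\bc)|>y_n^{1-d}$. Thus \emph{Theorem~\ref{thm:A} remains true when \textup{(ii)} is weakened to}
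\begin{equation}\label{eq:weak}
S_\bc(x_n)=O(x_ny_n).
\end{equation}
Part (a) needs neither positivity nor interlacing. It says that the sum lies in $K$ only for the trivial reason that a tail vanishes.

We next eliminate $y_n$. Case (1) below says that the criterion for integer bases in \cite[Theorem~3]{KST}, and hence Erd\H{o}s's criterion, holds unchanged in every Pisot or Salem base.

\begin{theorem}\label{thm:concise}
Let $\ba,\bb$ be sequences in $\cO$ with $\limsup_{n\to\infty}(|a(n)|+|b(n)|)^{1/n}<q$. Let $x_n\to\infty$ and assume one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are $z_n\ge1$ with $S_\ba(x_n),S_\bb(x_n)=O(q^{z_n}x_n)$ and $\#\cN_\ba(x_n),\#\cN_\bb(x_n)=o(x_n/z_n)$.
\item $q$ is a Pisot number and $W_\ba(x_n),W_\bb(x_n)=o(x_n)$.
\end{enumerate}
Then $\xi(\ba+\bb)\in K$ if and only if $\xi_N(\ba+\bb)=0$ for infinitely many $N$. Under condition \textup{(v)}, we have $\xi(\ba+\bb)\notin K$.
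\end{theorem}

Both theorems are sharp in the following sense. In particular, for $d\ge2$ the right-hand side of \eqref{eq:weak} cannot be multiplied by any function of $x_n$ tending to infinity.

\begin{proposition}\label{prop:sharp}
\textup{(a)} Let $d\ge2$ and let $\omega(n)\ge1$ increase to infinity. There is a non-negative sequence $\ba$ in $\cO$ with infinite support such that $\|a(n)\|=O(\omega(n))$, conditions \textup{(iii)} and \textup{(iv)} hold with $x_n=n$ and $y_n=z_n=\eta=1$, and $\xi(\ba)\in K$.

\textup{(b)} For every $q$, Theorem~\ref{thm:concise} becomes false if $o$ is replaced by $O$ in \textup{(1)}, even when $\bb=\bm0$ and $\ba$ is non-negative with support of density zero. For Pisot $q$, the same is true of \textup{(2)}.
\end{proposition}

Schmidt~\cite{Schmidt} conjectured that, for a Salem number $q$, every element of $\Q(q)\cap[0,1)$ has an eventually periodic greedy expansion in base $q$. An infinite expansion would then have $\gg x$ non-zero digits among the first $x$. The best unconditional bound that we know of is $\gg x/\log x$; see \cite{Kaneko2015,Kaneko2016,KST}. We obtain the predicted order, for greedy and non-greedy expansions alike.

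\begin{corollary}\label{cor:density}
Let $\ba$ be a bounded sequence of non-negative rational integers with infinite support. If $\xi(\ba)\in\Q(q)$, then $\liminf_{x\to\infty}\#\cN_\ba(x)/x>0$.
\end{corollary}

\begin{example}
For every Salem number $q$, neither of the numbers
\[
\sum_{n=3}^{\infty}\frac{1}{q^{\lfloor n\log\log n\rfloor}},\qquad
\sum_{n:\ \text{sum of two squares}}\frac{1}{q^{n}}
\]
belongs to $\Q(q)$.
\end{example}

In integer bases, Wang~\cite{Wang} has gone beyond these criteria in another direction. Answering a question of Erd\H{o}s, he proved that $\sum_{n\in\mathcal{S}}P(n)t^{-n}$ is irrational for every non-zero $P\in\Q[T]$ and every infinite set $\mathcal{S}$ of lower density zero. (He also obtained a version for short intervals, which we do not consider.) Case (1) of our last theorem extends this irrationality result to Pisot bases and to unbounded coefficients. Case (2) includes Salem bases.

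\begin{theorem}\label{thm:weights}
Let $\ba$ be a non-negative sequence in $\cO$ with infinite support such that $\limsup_{n\to\infty}a(n)^{1/n}<q$. Assume one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $q$ is a Pisot number and $\liminf_{x\to\infty}W_\ba(x)/x=0$.
\item There are $\lambda>1/2$ and $A>0$ such that the inequalities $\#\cN_\ba(x)\le x(\log x)^{-\lambda}$ and $S_\ba(x)\le x(\log x)^A$ hold simultaneously for arbitrarily large $x$.
\end{enumerate}
Then $1$ and the numbers $\sum_{n=1}^{\infty}n^ja(n)q^{-n}$ $(j=0,1,2,\dots)$ are linearly independent over $\Q(q)$.
\end{theorem}

\begin{corollary}\label{cor:phi}
Let $g$ be $\sigma$ or $\varphi$. Let $f(n)$ be non-negative rational integers, infinitely many of them non-zero, with $\sum_{n\le x}f(n)=O(x(\log x)^A)$ for some $A>0$. Then, for every Pisot or Salem number $q$, the numbers
\[
1,\qquad\sum_{n=1}^{\infty}\frac{f(n)g(n)^j}{q^{g(n)}}\quad(j=0,1,2,\dots)
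\]
are linearly independent over $\Q(q)$.
\end{corollary}

The irrationality of the series with $j=0$ and $q\in\Z$ is \cite[Corollary~3]{KST}.

\begin{example}
One may take for $f(n)$ any power $d(n)^k$ of the divisor function. Thus
\[
\sum_{n=1}^{\infty}\frac{d(n)^k}{q^{\sigma(n)}}\notin\Q(q)
\quad\text{and}\quad
\sum_{n=1}^{\infty}\frac{d(n)^k}{q^{\varphi(n)}}\notin\Q(q)
\]
for all Pisot and Salem numbers $q$. The case $q=2$, $f=1$, $j=1$ shows that $\sum\sigma(n)2^{-\sigma(n)}$ and $\sum\varphi(n)2^{-\varphi(n)}$ are irrational.
\end{example}

As in \cite{Erdos,KST}, we start from the integrality of the tails and from the norm inequality. Our use of (v) follows \cite[Lemma~3]{KST}. For Pisot numbers, the gain in Theorem~\ref{thm:main} comes simply from the decay of the conjugates of $q^n$. For Salem numbers, a tail can have large conjugates, and then its norm gives no contradiction. We show instead that the typical tails of size $H$ take few distinct values, while Baker's theorem prevents any one such value from recurring often. A comparison of this kind, with denominators in the role of our large conjugates, occurs in Wang's proof~\cite{Wang}. The determinant and interpolation arguments in Section~\ref{sec:weights} also appear there for integer bases.

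Two questions on Salem bases are left open. We do not know whether the logarithmic mean in Theorem~\ref{thm:concise}\,(2) suffices for them, nor whether Theorem~\ref{thm:weights}\,(1) extends to them.

Section~\ref{sec:main} contains the key estimate, Proposition~\ref{prop:key}, and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:concise} and~\ref{thm:weights} are proved in Sections~\ref{sec:concise} and~\ref{sec:weights}, and the remaining statements in Section~\ref{sec:rest}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The letter $\tau$ runs over the $d$ embeddings of $K$ into $\mathbb{C}$. We call $\tau$ \emph{neutral} if $|q^\tau|=1$. Fix $\kappa\in(0,1/2]$ such that $\bigl|\log|q^\tau|\bigr|\ge3\kappa$ for every $\tau$ which is not neutral. A non-zero $\alpha\in\cO$ satisfies $\prod_\tau|\alpha^\tau|\ge1$. Hence $\|\alpha\|\ge1$, and
\[
w(\alpha)\coloneqq\log(1+\|\alpha\|)
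\]
is at least $\log2$. By concavity, non-negative numbers $t_1,\dots,t_k$ with sum at most $S$ satisfy
\begin{equation}\label{eq:jensen}
\sum_{i=1}^k\log(1+t_i)\le k\log(1+S/k).
\end{equation}
The right-hand side increases with $k$, and it is $o(x)$ when $k=o(x)$ and $S=O(x)$.

\begin{lemma}[Baker, Fel'dman]\label{lem:baker}
There is $B=B(q)\ge1$ such that $|(q^\tau)^m-1|\gg_q m^{-B}$ for every neutral $\tau$ and every integer $m\ge1$.
\end{lemma}

Since $q^\tau$ is not a root of unity, this follows from \cite[Theorem~3.1]{Baker} applied to the non-zero linear forms $m\log q^\tau-2j\log(-1)$ with $|j|\le m$.

\begin{definition}\label{def:good}
Let $(c(n))_{n\in\Z}$ be a finitely supported sequence in $\cO$ and let $0<\rho\le\kappa$. An integer $N$ is \emph{$\rho$-good} if
\[
\sum_{|j|\le\ell}w(c(N+j))\le\rho\ell\qquad\text{for every integer $\ell\ge0$}.
\]
The \emph{$\ell$-word} of $N$ is the tuple $(c(N+j))_{|j|\le\ell}$.
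\end{definition}

For a $\rho$-good integer $N$, we have
\begin{equation}\label{eq:good}
\|c(N+j)\|\le e^{\kappa|j|}\ \text{ for all $j$},\qquad
c(N+j)=0\ \text{ for $|j|<(\log2)/\rho$}.
\end{equation}

\begin{lemma}\label{lem:good}
In the setting of Definition~\ref{def:good}, put $W\coloneqq\sum_nw(c(n))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $6W/\rho$ integers are not $\rho$-good.
\item For $\ell\ge1$, the $\rho$-good integers have at most $\exp(C_0\ell\rho\log(1/\rho))$ distinct $\ell$-words, where $C_0$ depends only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Hardy--Littlewood maximal inequality. If $N$ is not $\rho$-good, then some interval $I=[N-\ell,N+\ell]$ has weight $w(I)\coloneqq\sum_{n\in I}w(c(n))>\rho\ell$. In particular $w(I)\ge\log2>\rho$, so $2\ell+1\le3w(I)/\rho$. These intervals have bounded length and meet the support, so there are finitely many of them. In a minimal subfamily with the same union, no point lies in three intervals. Summing over this subfamily gives (a).

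For $H\ge1$, there are $O(H^d)$ elements $\alpha\in\cO$ with $\|\alpha\|\le H$. Hence the sum $C\coloneqq\sum_{\alpha\in\cO\setminus\{0\}}(1+\|\alpha\|)^{-d-1}$ is finite. With $s\coloneqq d+1+\log(1/\rho)/\log 2$, we get $\sum_{\alpha\in\cO}e^{-sw(\alpha)}\le1+C\rho$. The number of tuples in $\cO^{2\ell+1}$ of total weight at most $\rho\ell$ is therefore at most $e^{s\rho\ell}(1+C\rho)^{2\ell+1}\le\exp((s+3C)\rho\ell)$. This gives (b).
\end{proof}

\begin{proposition}\label{prop:key}
Let $\delta\in(0,1]$. Let $(\vartheta_n)_{n\in\Z}$ be a non-zero, finitely supported sequence in $\cO$, and put $c(n)\coloneqq q\vartheta_n-\vartheta_{n+1}$. Let $V$ and $k$ be the numbers of non-zero terms of $(\vartheta_n)$ and $(c(n))$, respectively, and put
\[
W\coloneqq\sum_nw(c(n)),\qquad
M\coloneqq\sum_n\ \sum_{\tau\ \mathrm{neutral}}|c(n)^\tau|^{\delta}.
\]
Then $V\ll W+k\log(2+M/k)$, with a constant depending only on $q$ and $\delta$.
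\end{proposition}

Since $\sum c(n)T^{n+1}=(qT-1)\sum\vartheta_nT^n$, this bounds the number of terms in the quotient of a sparse polynomial by $qT-1$. With $S=\sum\|c(n)\|$, it yields $V\ll k\log(2S/k)$. The usual gap argument, as in Lenstra~\cite{Lenstra}, gives $V\ll k\log(2S)$.

\begin{proof}
For $N<N'$, the recurrence gives
\begin{equation}\label{eq:rec}
\vartheta_{N'}=q^{N'-N}\vartheta_N-\sum_{N\le n<N'}c(n)q^{N'-1-n}.
\end{equation}
Moving one of the two indices outside the support, we obtain two identities in $K$, both with finite sums:
\begin{equation}\label{eq:two}
\vartheta_N=\sum_{j\ge0}c(N+j)q^{-j-1}=-\sum_{j\ge1}c(N-j)q^{j-1}.
\end{equation}
Put $\gamma\coloneqq(B+1/\delta)^{-1}$. Let $\rho\in(0,\kappa]$ and $z\ge1$ be parameters, to be chosen in Steps~2 and~4. The implicit constants in Steps 1--3 do not depend on them. Let $\cG$ be the set of $\rho$-good integers $N$ such that $\vartheta_N\ne0$ and $c(N+j)=0$ for $|j|\le z$. By Lemma~\ref{lem:good}\,(a),
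\begin{equation}\label{eq:V}
V\le\#\cG+6W/\rho+3kz.
\end{equation}

\emph{Step 1. The values on $\cG$ have a large neutral conjugate.}
Let $N\in\cG$. We use \eqref{eq:good}, together with the first formula of \eqref{eq:two} if $|q^\tau|>1$ and the second if $|q^\tau|<1$. This gives $|\vartheta_N^\tau|\ll e^{-2\kappa z}$ for each non-neutral $\tau$. If $z$ is large in terms of $q$, these conjugates, among which is $\vartheta_N$ itself, have modulus at most $e^{-\kappa z}$. By the norm inequality, there is a neutral $\tau$ with
\[
|\vartheta_N^\tau|=\|\vartheta_N\|\ge H_0\coloneqq e^{\kappa z/d}\ge2.
\]
In particular, $\cG$ is empty if $q$ is a Pisot number.

\emph{Step 2. There are few values of a given size.}
For $H\ge H_0$, put
\[
\Theta(H)\coloneqq\{\vartheta_N\mid N\in\cG,\ H\le\|\vartheta_N\|<2H\}.
\]
Suppose that $N,N'\in\cG$ give elements of $\Theta(H)$ and have the same $\ell$-word. Then $\|\vartheta_N-\vartheta_{N'}\|\le4H$, while \eqref{eq:good} and \eqref{eq:two} give $|\vartheta_N-\vartheta_{N'}|\ll e^{-2\kappa\ell}$. Take $\ell=\lceil C_1\log H\rceil$ with $C_1=C_1(q)$ large. Then the norm of $\vartheta_N-\vartheta_{N'}$ has modulus less than $1$, so $\vartheta_N=\vartheta_{N'}$. By Lemma~\ref{lem:good}\,(b), we can now fix $\rho=\rho(q,\delta)$ so small that
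\begin{equation}\label{eq:few}
\#\Theta(H)\le H^{\gamma/2}\qquad(H\ge H_0).
\end{equation}

\emph{Step 3. Each value recurs rarely.}
Fix $\vartheta\in\Theta(H)$ and a neutral $\tau$ with $|\vartheta^\tau|\ge H$. Let $N_1<\dots<N_r$ be all the indices at which the sequence takes the value $\vartheta$. Let $N_i^-$ be the largest integer $n<N_i$ with $\vartheta_n\in\{0,\vartheta\}$, and put
\[
L_i\coloneqq N_i-N_i^-,\qquad M_i\coloneqq\sum_{N_i^-\le n<N_i}|c(n)^\tau|^\delta.
\]
The intervals $(N_i^-,N_i]$ are disjoint, and $\vartheta_n\ne0$ on each of them. Hence $\sum_i(L_i+M_i)\le V+M$. By \eqref{eq:rec} and $\delta\le1$,
\[
\bigl|\vartheta^\tau-(q^\tau)^{L_i}\vartheta_{N_i^-}^\tau\bigr|
\le\sum_{N_i^-\le n<N_i}|c(n)^\tau|\le M_i^{1/\delta}.
\]
The left-hand side equals $|\vartheta^\tau|$ or $|\vartheta^\tau|\,|1-(q^\tau)^{L_i}|$. In either case it is $\gg HL_i^{-B}$, by Lemma~\ref{lem:baker}. Thus $H\ll L_i^BM_i^{1/\delta}\le(L_i+M_i)^{1/\gamma}$ for each $i$, and so
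\begin{equation}\label{eq:rare}
r\ll(V+M)H^{-\gamma}.
\end{equation}

\emph{Step 4. Conclusion.}
Multiply \eqref{eq:few} by \eqref{eq:rare} and sum over $H=2^jH_0$, $j\ge0$. This gives
\[
\#\cG\le C_2(V+M)e^{-\gamma\kappa z/(2d)}
\]
with $C_2=C_2(q,\delta)$. Take $z=C_3\log(2+M/k)$, where $C_3=C_3(q,\delta)$ is so large that Step~1 applies and $C_2e^{-\gamma\kappa z/(2d)}\le(2+M/k)^{-1}$. Then $\#\cG\le V/2+k$, and the assertion follows from \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $x,y$ for $x_n,y_n$; implicit constants are independent of $n$. Put $\bc\coloneqq\ba+\bb$ and $h(m)\coloneqq(\|a(m)\|+\|b(m)\|)/y$. The number $k_0$ of integers $m<x$ with $h(m)\ne0$ is $o(x)$. We have
\begin{equation}\label{eq:logh}
\sum_{m<x}\log(1+h(m))=o(x).
\end{equation}
This is clear under the alternative hypothesis for Pisot numbers. Under (ii$'$), we have $\sum_{m<x}h(m)^\delta=O(x)$, and \eqref{eq:logh} follows from \eqref{eq:jensen} and $\delta\log(1+h)\le\log(1+h^\delta)$.

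(a) If a single tail vanishes, then $\xi(\bc)\in K$. Conversely, suppose that $u\xi(\bc)\in\cO$ for a positive integer $u$. By Dirichlet's unit theorem, there is a unit $\varepsilon\in\cO$, depending on $n$, with
\[
|\varepsilon|\ll y^{d-1},\qquad|\varepsilon^\tau|\ll y^{-1}\quad(\tau\ne\id).
\]
(For $d=1$, take $\varepsilon=1$.) Put
\[
\theta_N\coloneqq u\varepsilon\xi_N(\bc)
=u\varepsilon\Bigl(q^N\xi(\bc)-\sum_{m<N}c(m)q^{N-m}\Bigr)\in\cO.
\]
Let $N_1<\dots<N_r$ be the integers $N\in[1,x)$ with $|\xi_N(\bc)|\le2y^{1-d}$. By (iv$'$), we have $r=x-o(x)$. Since $|q^\tau|\le1$ for $\tau\ne\id$,
\begin{equation}\label{eq:theta}
|\theta_{N_i}|\ll1,\qquad|\theta_{N_i}^\tau|\ll1+\sum_{m<x}h(m)\quad(\tau\ne\id).
\end{equation}

Define $\vartheta_N\coloneqq q^{N-N_i}\theta_{N_i}$ for $N_i\le N<N_{i+1}$ and $1\le i<r$. Put also $\vartheta_{N_r}\coloneqq\theta_{N_r}$, and $\vartheta_N\coloneqq0$ for $N\notin[N_1,N_r]$. The only differences $q\vartheta_N-\vartheta_{N+1}$ that can be non-zero are $-\theta_{N_1}$, $q\theta_{N_r}$ and
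\[
\gamma_i\coloneqq q^{g_i}\theta_{N_i}-\theta_{N_{i+1}}
=u\varepsilon\sum_{N_i\le m<N_{i+1}}c(m)q^{N_{i+1}-m}\qquad(1\le i<r),
\]
where $g_i\coloneqq N_{i+1}-N_i$. The two expressions for $\gamma_i$ give
\begin{equation}\label{eq:gamma}
|\gamma_i|\ll q^{g_i},\qquad|\gamma_i^\tau|\ll\sum_{N_i\le m<N_{i+1}}h(m)\quad(\tau\ne\id).
\end{equation}
The second one also shows that at most $k_0$ of the $\gamma_i$ are non-zero.

If $(\vartheta_N)$ vanishes identically, we are done. Otherwise we apply Proposition~\ref{prop:key}, with $k\le k_0+2=o(x)$. By \eqref{eq:logh}--\eqref{eq:gamma} and the subadditivity of $\log(1+t)$,
\[
W\ll k+\sum_{i<r}(g_i-1)+\sum_{m<x}\log(1+h(m))=o(x),
\]
because $\sum_{i<r}(g_i-1)\le x-r$. If $q$ is a Pisot number, then $M=0$. If $q$ is a Salem number, the subadditivity of $t^\delta$ gives $M\ll1+\sum_{m<x}h(m)^\delta\ll x$. In both cases $V=o(x)$. Hence $\xi_{N_i}(\bc)=0$ for all but $o(x)$ indices $i$, which proves (a).

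(b) Suppose that $\xi(\bc)\in K$. If $\cN_\bb$ is finite, then $\xi_N(\bc)>0$ for all large $N$, contrary to (a). So let $\cN_\bb$ be infinite. Let $\cE$ be the set of integers $N\in[1,x)$ with $\xi_N(\bc)\ne0$ or $|\xi_N(\bb)|>y^{1-d}$. By (a) and (iv$'$), we have $\#\cE=o(x)$.

The elements of $\cN_\bb(x)$ are the left endpoints of a partition of $[\min\cN_\bb,x)$ into $o(x)$ intervals. Give each such interval $I$ the weight
\[
1+\#(\cE\cap I)+\sum_{v\in I\cap\Z}\log(1+h(v)).
\]
The total weight is $o(x)$ and the total length is $x-O(1)$. We can therefore choose, for each large $n$, an interval $I=[m,m+g)$ whose weight is $o(g)$ as $n\to\infty$. In particular, $g\to\infty$.

Condition (v) with $\mu=g/(2\Delta)$ gives an integer $v\in[m+\mu,m+g/2)$ with $a(v)>0$. Since $\#(\cE\cap I)=o(g)$, there are integers $N\in(m,m+\mu]$ and $N'\in[m+3g/4,m+g)$ outside $\cE$. As $\bb$ vanishes on $[N,N')$, we get
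\[
a(v)q^{N-v}\le\xi_N(\ba)=-\xi_N(\bb)=-q^{N-N'}\xi_{N'}(\bb)\le q^{N-N'}y^{1-d}.
\]
Thus $a(v)\le q^{-g/4}y^{1-d}$. On the other hand, $\|a(v)\|\le yh(v)\le ye^{o(g)}$. The norm of $a(v)$ therefore has modulus at most $q^{-g/4}e^{o(g)}$, which is impossible for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:concise}}\label{sec:concise}

\begin{proof}[Proof of Theorem~\ref{thm:concise}]
We may assume that $\ba$ and $\bb$ are not both zero, and we again drop the index $n$. Put $y\coloneqq q^z$ in case (1), and $y\coloneqq1$ in case (2). Let $\bc$ be $\ba$ or $\bb$. In both cases
\begin{equation}\label{eq:cost}
\log y=o(x),\qquad W_\bc(x)+\#\cN_\bc(x)\log(2y)=o(x).
\end{equation}
In case (2), this holds because $\#\cN_\bc(x)\log2\le W_\bc(x)$. In case (1), apply \eqref{eq:jensen} to the numbers $\|c(m)\|/y$, whose sum is $O(x)$.

Choose $\nu\in(1,q)$ with $|a(m)|+|b(m)|\ll\nu^m$, and $\eta\in(0,1)$ with $q^\eta\nu<q$. We apply Theorem~\ref{thm:main} with $\eta x$ in place of $x$. Condition (iii$'$) is clear. So is (ii$'$) with $\delta=1$ in case (1), and so is its substitute in case (2).

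To check (iv$'$), put $C\coloneqq2\sum_{j\ge0}q^{-j/2}$. Call $N$ exceptional if, for some $m\in\cN_\bc(x)$, we have
\[
1\le q^{(m-N)/2}<C\,y^{d-1}|c(m)|.
\]
By \eqref{eq:cost}, there are $o(x)$ exceptional integers. Any other integer $N\in[1,\eta x)$ satisfies
\[
|\xi_N(\bc)|\le\frac{y^{1-d}}{C}\sum_{N\le m<x}q^{-(m-N)/2}+\sum_{m\ge x}|c(m)|q^{N-m}
\le\frac{y^{1-d}}2+O\bigl((q^{\eta-1}\nu)^x\bigr).
\]
This is at most $y^{1-d}$ for large $n$, since $\log y=o(x)$. Both assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

For a complex polynomial $F$, let $|F|$ be the largest modulus of its coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
A non-trivial linear relation gives a polynomial $P\in\cO[T]$ with positive leading coefficient such that $\xi(\bc)\in\cO$, where $c(n)\coloneqq P(n)a(n)$. Theorem~\ref{thm:concise}, used with $z_n\asymp\log\log x_n$ under hypothesis (2), shows that $D\coloneqq\deg P\ge1$. The tails $\xi_N\coloneqq\xi_N(\bc)$ lie in $\cO$ and are positive for large $N$. Put
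\[
s\coloneqq D(D+1)/2,\qquad E\coloneqq(d+1)(s+D+2).
\]

Let $x$ tend to infinity through values furnished by the hypothesis. Under (2), inequality \eqref{eq:jensen} gives $W_\ba(x)\ll x(\log x)^{-\lambda}\log\log x$. Hence we may assume (1) if $q$ is a Pisot number, and (2) if $q$ is a Salem number. In the first case, $\rho\in(0,\kappa]$ will be a small constant. In the second, we put $\rho\coloneqq(\log x)^{-\lambda'}$ with a fixed $\lambda'$ such that $1/2<\lambda'<\min(\lambda,1)$. In both cases $W_\ba(x)=o(\rho x)$. The constants implied by $O$ and $\ll$ below are independent of $x$ and $\rho$.

Choose $\nu\in(1,q)$ with $|c(m)|\ll\nu^m$, and $\eta>0$ with $q^{2\eta}\nu<q$. Let $a_x(n)\coloneqq a(n)$ for $1\le n<x$, and $a_x(n)\coloneqq0$ for all other $n\in\Z$. Let $\cG$ be the set of integers in $[\eta x,2\eta x)$ which are $\rho$-good for $(a_x(n))$. By Lemma~\ref{lem:good}\,(a),
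\begin{equation}\label{eq:G}
\#\cG=\eta x+o(x).
\end{equation}
We shall contradict this.

\emph{Step 1. The tails lie on few polynomials.}
For $N\in\cG$ and non-neutral $\tau$, define polynomials of degree at most $D$ by
\begin{align*}
F_{N,\id}(T)&\coloneqq\sum_{j\ge0}P(T+j)\,a_x(N+j)\,q^{-j},\\
F_{N,\tau}(T)&\coloneqq-\sum_{j\ge1}P^\tau(T-j)\,a_x(N-j)^\tau(q^\tau)^j\qquad(|q^\tau|<1).
\end{align*}
The difference $\xi_N^\tau-F_{N,\tau}(N)$ equals $\sum_{m\ge x}c(m)q^{N-m}$ for $\tau=\id$, and $(q^N\xi(\bc))^\tau$ otherwise. So it is exponentially small in $x$. By \eqref{eq:good}, the $j$th term of either sum has coefficients $O(e^{-3\kappa j/2})$ and vanishes for $j<(\log2)/\rho$. Hence
\begin{equation}\label{eq:F}
|F_{N,\tau}|\ll e^{-\kappa/\rho},\qquad
|F_{N,\tau}-F_{N',\tau}|\ll e^{-\kappa\ell},
\end{equation}
the latter whenever $N,N'\in\cG$ have the same $\ell$-word. For neutral $\tau$, we have $|\xi_N^\tau|\ll1+x^DS_\ba(x)$. Thus, for both kinds of base,
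\begin{equation}\label{eq:house}
\|\xi_N\|\ll x^{D+2}\qquad(N\in\cG).
\end{equation}

Partition $\cG$ into classes according to the $\ell_0$-word, where $\ell_0\coloneqq\lceil\kappa^{-1}(E+D)\log x\rceil$. By Lemma~\ref{lem:good}\,(b), the number $J$ of classes satisfies
\begin{equation}\label{eq:J}
\log J\ll\rho\log(1/\rho)\log x.
\end{equation}
Let $\cC$ be a class with more than $D$ elements, and fix a representative $N_0\in\cC$. By \eqref{eq:F},
\begin{equation}\label{eq:approx}
\xi_N^\tau=F_{N_0,\tau}(N)+O(x^{-E})\qquad(N\in\cC,\ \tau\text{ not neutral}).
\end{equation}
For any $D+2$ elements $N$ of $\cC$, form the determinant with rows $(1,N,\dots,N^D,\xi_N)$. It lies in $\cO$, and the cofactors of its last column are Vandermonde determinants of modulus at most $x^s$. So it is $O(x^{s-E})$ by \eqref{eq:approx}, while its conjugates are $O(x^{s+D+2})$ by \eqref{eq:house}. By the choice of $E$ and the norm inequality, it vanishes for large $x$.

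Consequently, there is $\Phi\in K[T]$ of degree at most $D$ with $\xi_N=\Phi(N)$ for all $N\in\cC$. We have $\Phi\ne0$, since $\xi_N>0$. Lagrange interpolation in \eqref{eq:approx} gives
\begin{equation}\label{eq:Phi}
|\Phi^\tau-F_{N_0,\tau}|\ll x^{D-E}\qquad(\tau\text{ not neutral}).
\end{equation}
Let $Q=Q(\Phi)$ be the least positive integer with $Q\Phi\in\cO[T]$. If $\Phi$ takes values in $\cO$ at $D+1$ distinct integers, then $Q$ is at most the modulus of their Vandermonde determinant, by Cramer's rule. Hence $Q\le x^s$, and a half-open interval of length $Q^{1/s}$ contains at most $D$ such integers. It follows that
\begin{equation}\label{eq:fibre}
\#\{N\in[0,x)\cap\Z\mid\Phi(N)\in\cO\}\le2Dx\,Q^{-1/s}.
\end{equation}

\emph{Step 2. Pisot bases.}
Here no embedding is neutral. For $x$ large in terms of $\rho$, \eqref{eq:F} and \eqref{eq:Phi} give $|\Phi^\tau|\ll e^{-\kappa/\rho}$ for all $\tau$. Since $\Phi\ne0$, we get $Q(\Phi)\gg e^{\kappa/\rho}$. In particular, $Q(\Phi)\ge2$ if $\rho$ is small.

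Let $2\le H\le x^s$. Consider two classes whose polynomials $\Phi,\Phi'$ have denominators $Q,Q'\in[H,2H)$. If their representatives have the same $\ell$-word, then
\[
|QQ'(\Phi-\Phi')^\tau|\ll H^2(e^{-\kappa\ell}+x^{D-E})\qquad\text{for all $\tau$}.
\]
Take $\ell=\lceil C\log H\rceil$ with a large constant $C$ independent of $\rho$. Since $E>2s+D$, the left-hand side is then less than $1$ for large $x$, and so $\Phi=\Phi'$.

By Lemma~\ref{lem:good}\,(b), if $\rho$ is small, at most $H^{1/(2s)}$ distinct polynomials with $Q\in[H,2H)$ occur. Also $J\le x^{1/2}$, by \eqref{eq:J}. Summing \eqref{eq:fibre} over these polynomials and over the powers of two $H\gg e^{\kappa/\rho}$, we obtain
\[
\#\cG\le DJ+\sum_H2Dx\,H^{-1/(2s)}\ll x^{1/2}+xe^{-\kappa/(2s\rho)}.
\]
This contradicts \eqref{eq:G} if $\rho$ is a sufficiently small constant.

\emph{Step 3. Salem bases.}
Put $H\coloneqq e^{\kappa/(2d\rho)}$. Since $1/2<\lambda'<1$, we have $H=x^{o(1)}$ and $S_\ba(x)\le xH^{o(1)}$, and \eqref{eq:J} gives $J\le H^{o(1)}$. To contradict \eqref{eq:G}, it is therefore enough to find a constant $\gamma>0$ such that every class satisfies
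\begin{equation}\label{eq:class}
\#\cC\ll(x+S_\ba(x))H^{-\gamma}.
\end{equation}
We may assume that $\#\cC>D$ and, by \eqref{eq:fibre}, that $Q<H$.

Let $\alpha$ and $\alpha_0$ be the coefficients of $T^D$ in $\Phi$ and $F_{N_0,\id}$. By \eqref{eq:house} and the norm inequality, $\xi_{N_0}\gg x^{-(d-1)(D+2)}$. Since $\ba$ is non-negative, $|F_{N_0,\id}(N_0)|\ll x^D\alpha_0$. Hence $\alpha_0\gg x^{-d(D+2)}$, and \eqref{eq:Phi} shows that $\alpha\ne0$. For non-neutral $\tau$, we have $|\alpha^\tau|\ll H^{-2d}$ by \eqref{eq:F} and \eqref{eq:Phi}. The norm inequality for $Q\alpha$ thus gives a neutral $\tau$ with $|\alpha^\tau|\ge H$. Fix this $\tau$ and put $\Lambda\coloneqq\max_{0\le t\le x}|\Phi^\tau(t)|$. Comparing norms of the polynomial $\Phi^\tau(xT)$, we find that $\Lambda\gg Hx^D$ and that the derivative of $\Phi^\tau$ is $O(\Lambda/x)$ on $[0,x]$.

For consecutive elements $N<N'$ of $\cC$, put $U_N\coloneqq\sum_{N\le n<N'}(1+\|a(n)\|)$. The identity $q^{N'-N}\xi_N-\xi_{N'}=\sum_{N\le n<N'}c(n)q^{N'-n}$ gives
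\[
\bigl|(q^\tau)^{N'-N}-1\bigr|\,|\Phi^\tau(N)|
\ll|\Phi^\tau(N')-\Phi^\tau(N)|+x^DU_N\ll\Lambda U_N/H.
\]
By Lemma~\ref{lem:baker}, we get $|\Phi^\tau(N)|\ll\Lambda U_N^{B+1}/H$. Since $\sum_NU_N\le x+S_\ba(x)$, at most $(x+S_\ba(x))H^{-1/(2B+2)}$ of these $N$ have $U_N>H^{1/(2B+2)}$. The others satisfy $|\Phi^\tau(N)|\ll\Lambda H^{-1/2}$. If there are more than $Dr$ of the latter, where $r\ge1$ is an integer, we can pick $D+1$ of them with mutual distances at least $r$. Lagrange interpolation then gives $\Lambda\ll(x/r)^D\Lambda H^{-1/2}$. So their number is $O(1+xH^{-1/(2D)})$. This proves \eqref{eq:class} and completes the proof.
\end{proof}

\section{Proofs of Proposition~\ref{prop:sharp} and Corollaries~\ref{cor:density} and~\ref{cor:phi}}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In both parts, $(g_k)$ is a non-decreasing, unbounded sequence of positive integers, and $\ba$ is supported on the integers $n_k\coloneqq g_1+\dots+g_k$. Hence $\#\cN_\ba(x)=o(x)$.

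(a) Since $d\ge2$, the ring $\cO$ is dense in $\mathbb{R}$. For each $g\ge1$, choose $\beta_g\in q^g\cO\cap[1,q)$, and put
\[
a(n_k)\coloneqq\beta_{g_k}-q^{-g_{k+1}}\beta_{g_{k+1}}\in\cO\cap(0,q).
\]
The series telescopes, and $\xi(\ba)=\beta_{g_1}q^{-n_1}\in K$. As $\ba$ is bounded, $R_\ba(n,1)\ll\#\cN_\ba(n)+1=o(n)$. Finally, $\|a(n_k)\|$ is bounded in terms of $g_{k+1}$ alone. If $g_k$ grows slowly enough, then $\|a(n_k)\|\ll\omega(k)\le\omega(n_k)$.

(b) Take $g_k\coloneqq\lceil\log(k+1)\rceil$ and $a(n_k)\coloneqq q^{g_k}-1$. Then $\limsup a(n)^{1/n}=1$, and the series telescopes to $\xi(\ba)=1$. With $z_n=\log(n+2)$, we have $S_\ba(n)=O(q^{z_n}n)$ and $\#\cN_\ba(n)=O(n/z_n)$. Moreover, $W_\ba(n)\ll\sum_{n_k<n}g_k\le n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
If $\#\cN_\ba(x_n)=o(x_n)$ for some $x_n\to\infty$, then Theorem~\ref{thm:concise}\,(1), with $z_n=1$ and $\bb=\bm0$, gives $\xi(\ba)\notin K$.
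\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phi}]
As in \cite{Erdos,KST}, put $a(m)\coloneqq\sum_{g(n)=m}f(n)$. This sequence is non-negative with infinite support, and the $j$th series equals $\sum_mm^ja(m)q^{-m}$. The classical bound $g(n)\gg n/\log\log n$ shows that $g(n)<x$ implies $n\le x\log x$ for large $x$. Hence $S_\ba(x)\ll x(\log x)^{A+1}$, and in particular $\limsup a(m)^{1/m}=1$. By Maier and Pomerance~\cite{MP} (see also Ford~\cite{Ford}), each of $\sigma$ and $\varphi$ takes at most
\[
\frac{x}{\log x}\exp\bigl(O((\log\log\log x)^2)\bigr)
\]
distinct values below $x$. Thus $\#\cN_\ba(x)\le x(\log x)^{-3/4}$ for large $x$, and Theorem~\ref{thm:weights}\,(2) applies.
\end{proof}

\end{document}
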